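\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Fock}{\mathsf{Fock}}
\newcommand{\Ovir}{\hat{\mathcal{O}}_{vir}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\Vcap}{\widehat{\mathrm{V}}}
\newcommand{\Vbare}{\mathrm{V}}
\newcommand{\Lam}{\Lambda^{\bullet}}
\newcommand{\Sym}{\mathsf{S}^{\bullet}}
\newcommand{\x}{\mathsf{x}}

\title{Capped Vertex Functions for $\Hilb^n(\C^2)$\\ as Limits of Bare Vertex Functions}
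\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ayers and Smirnov for the $K$-theoretic capped vertex of $\Hilb^n(\C^2)$ with exterior powers of the tautological bundle as descendents. We show that this capped vertex is the limit $q\to\infty$ of the bare vertex, and we sum the limit by a branching rule for Macdonald polynomials. The capping operator is never computed.
\end{abstract}

\section{Introduction}

The capped vertex function of a Nakajima variety counts quasimaps from $\PP^1$ with a descendent at one point and a relative condition at another \cite{Ok17}. For $X=\Hilb^n(\C^2)$ and the exterior powers of the tautological bundle, Ayers and Smirnov \cite{AS24} found a closed formula for it. In this paper we give a new proof of their formula.

The original proof builds on \cite{Sm16} and passes through the moduli space of rank two instantons. It uses large framing vanishing, stable envelopes, the quantum difference equation of \cite{OS22} and the fusion operator of the quantum toroidal algebra. The extension to cyclic quivers by Ayers and Dinkins \cite{AD24} takes the same route, and we know of no other proof. Our argument stays on the Hilbert scheme and needs none of these tools. Its inputs are properness and localization for quasimap spaces, and two classical identities for Macdonald polynomials.

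\subsection{Content of the Paper}

Let $T=(\C^\times)^2$ act on $\C^2$ so that the coordinate functions have weights $t_1^2,t_2^2$, and put $\hbar=t_1t_2$. Let $\C^\times_q$ act on $\PP^1$ with tangent weight $q$ at $0$, and put $G=T\times\C^\times_q$. We take the tautological bundle $\cV$ to have fiber $(\mathcal{O}_{\C^2}/\mathcal{J})^*$ at an ideal $\mathcal{J}\in X$. The descendent is
\begin{equation}\label{desc}
\tau=\Lam(u\cV)=\sum_{k=0}^n(-u)^k\Lambda^k\cV .
\end{equation}

\begin{defn}[Section 7 of \cite{Ok17}]
Let $\QM^d_{rel}$ be the space of degree $d$ quasimaps from $\PP^1$ to $X$ relative to $\infty$. The capped vertex is
\begin{equation}\label{capdef}
\Vcap^{(\tau)}_n(z)=\hbar^n\sum_{d\geq0}(-z/q)^d\,\ev_{\infty,*}\Big(\QM^d_{rel},\ \Ovir\otimes\ev_0^*(\tau)\Big)\in K_G(X)[u][[z]].
\end{equation}
\end{defn}

The sheaf $\Ovir$ is recalled in (\ref{ovir}). The monomial $\hbar^n(-q)^{-d}$ only rescales the variables counting $n$ and $d$. In \cite{AS24} the torus weights appear both as $t_i$ and as $t_i^{\pm2}$, and descendents are built from both $\cV$ and $\cV^*$. We have fixed one set of conventions, in which the formula reads exactly as it is displayed there. Remark \ref{dualrem} gives the version for $\cV^*$.

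Following Haiman \cite{Ha01}, we identify
\begin{equation}\label{fock}
\bigoplus_{n\geq0}K_T(\Hilb^n(\C^2))_{loc}=\Fock:=\Q(t_1,t_2)[p_1,p_2,\dots]
\end{equation}
by sending the class of the fixed point $\lambda$ to the modified Macdonald polynomial $H_\lambda$ with parameters $t_1^2,t_2^2$. The result to be proved is Theorem 1.3 of \cite{AS24}:

\begin{thm}[Theorem \ref{main}]
The series $F(z,y)=\sum_n\Vcap^{(\tau)}_n(z)\,y^n$ equals
\begin{equation}\label{formula}
\exp\left(\sum_{k=1}^\infty\frac{y^k\hbar^{2k}p_k}{k(1-t_1^{2k})(1-t_2^{2k})}\left(1-u^k+z^kq^{-k}\,\frac{\hbar^k-\hbar^{-k}}{1-(z\hbar/q)^k}\right)\right).
\end{equation}
\end{thm}

\begin{cor}[Corollary \ref{rational}]
Each $\Vcap^{(\tau)}_n(z)$ is the expansion of a rational function of $z$.
\end{cor}

\subsection{Idea of the proof}

We expand all series in the variable
$$w=z\hbar/q,$$
and we take limits in $q$ one coefficient of $w$ at a time.

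The capped vertex is the product of the capping operator and the bare vertex, which is an explicit sum over fixed quasimaps. We check that both factors are regular at $q=0$ and at $q=\infty$. The coefficients of the capped vertex are Laurent polynomials in $q$, so they are constant. At $q=\infty$ the capping operator is the identity, and therefore:

\begin{prop}[Proposition \ref{rigid}]
The capped vertex with descendent (\ref{desc}) is the limit $q\to\infty$ of the bare vertex with the same descendent.
\end{prop}

For example, when $n=1$ the bare vertex and its limit are
$$
\hbar^2\sum_{d\geq0}w^d(1-uq^{-d})\prod_{i=0}^{d-1}\frac{1-\hbar^{-2}q^{-i}}{1-q^{-i-1}}\ \longrightarrow\ \hbar^2\Big(1-u+(1-\hbar^{-2})(w+w^2+\cdots)\Big).
$$
For general $n$, the limit at a fixed point $\lambda$ is a sum over chains of partitions inside $\lambda$. Each step of a chain contributes a branching coefficient of Macdonald polynomials. The sum is therefore a single Macdonald polynomial, evaluated plethystically at the expression in parentheses above. The Cauchy identity then gives (\ref{formula}).

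\section{Acknowledgements}

Bounding a Laurent polynomial at $q=0$ and $q=\infty$ is Okounkov's method for proving large framing vanishing (Section 7.5 of \cite{Ok17}; see also \cite{AD24,Di22}). Rigidity in other equivariant parameters is used in \cite{KOO21} to compute a two-leg vertex. What we add is that both limits in $q$ exist already in rank one, where the answer is not classical, and that the limit at infinity is an iterated branching rule.

Identity (\ref{cno}) is due to Carlsson, Nekrasov and Okounkov \cite{CNO14}. We reproduce its known derivation from \cite{GHT99}; compare \cite{CNO14,Me18,AW25}. Characters of the form (\ref{Nzero}) are familiar from the theory of nested Hilbert schemes \cite{GSY20}.

\section{Background}

\subsection{Hilbert Schemes}

We abbreviate
$$a=t_1^{-2},\qquad b=t_2^{-2},\qquad M=(1-a)(1-b).$$
A star denotes the dual, which inverts $t_1,t_2,q$. Thus $ab=\hbar^{-2}$ and $M=abM^*$. For a virtual character $A$ we put $\Lam(A)=\prod_{\chi\in A}(1-\chi)$. In all such products the weights are taken with their multiplicities, which may be negative.

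The $T$-fixed points of $X$ are the monomial ideals, indexed by partitions $\lambda$ of $n$. The fiber of $\cV$ at $\lambda$ is $V_\lambda=\sum_{\square\in\lambda}\varphi_\square$, where $\varphi_\square=a^{j-1}b^{i-1}$ for $\square=(i,j)$. Define
\begin{equation}\label{Edef}
E(A,B)=A^*(1-MB)+abB,\qquad E_{\mu\lambda}=E(V_\mu,V_\lambda).
\end{equation}
The quiver description of $X$ gives $TX=E(\cV,\cV)$. The tangent space $T_\lambda=E_{\lambda\lambda}$ has rank $2n$ and determinant $\hbar^{-2n}$.

\begin{prop}\label{trivial}
The multiplicity of the weight $1$ in $E_{\mu\lambda}$ is zero if $\mu\subset\lambda$, and positive otherwise.
\end{prop}

\begin{proof}
Let $g_0,\dots,g_r$ be the weights of the boxes that can be added to $\lambda$, in their order along its boundary, and let $l_i=\mathrm{lcm}(g_{i-1},g_i)$. The minimal resolution of the monomial ideal gives $1-MV_\lambda=\sum g_i-\sum l_i$. So the multiplicity is the number of $g_i$ lying in $\mu$ minus the number of $l_i$ lying in $\mu$. If $\mu\subset\lambda$, both numbers are zero. Otherwise $\mu$ contains some $g_i$. The first number is then the larger, because $l_i\in\mu$ forces both $g_{i-1}\in\mu$ and $g_i\in\mu$.
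\end{proof}

\subsection{Quasimaps and Vertex Functions}

We follow Sections 6 and 7 of \cite{Ok17}. A degree $d$ quasimap from a curve $C$ to $X$ consists of a rank $n$ bundle $\sV$ with $\deg\sV^*=d$, two commuting endomorphisms of $\sV^*$, and a section which generates $\sV^*$ under them outside finitely many points. These points are called singular. The class $\ev_0^*(\tau)$ is $\Lam(u\sV|_0)$.

For a fixed domain $C$, the virtual tangent space is $T_{vir}=H^\bullet(C,E(\sV,\sV))$. The symmetrized virtual structure sheaf for the polarization $T^{1/2}=ab\,\cV+(a-1)\cV^*\otimes\cV$ is
\begin{equation}\label{ovir}
\Ovir=\mathcal{O}_{vir}\otimes\left((\det T_{vir})^{-1}\otimes\frac{\det\sV|_\infty}{\det\sV|_0}\right)^{1/2}.
\end{equation}

In $\QM^d_{rel}$ the domain is $\PP^1$ with a chain of rational curves, possibly empty, attached at infinity. The marked point $\infty$ moves to the far end of the chain. The map $\ev_\infty:\QM^d_{rel}\to X$ is proper, which is why (\ref{capdef}) lies in non-localized $K$-theory.

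\begin{defn}[Section 7 of \cite{Ok17}]
The bare vertex $\Vbare^{(\tau)}_n(z)$ is given by (\ref{capdef}) with $\QM^d_{rel}$ replaced by the space of quasimaps from $\PP^1$ which are nonsingular at $\infty$. Here the push-forward is defined by localization.
\end{defn}

Consider a $G$-fixed quasimap in this space with value $\lambda$ at $\infty$. The $T$-weight spaces of $\sV^*$ are line bundles indexed by the boxes of $\lambda$. Each has a nonzero section, whose divisor must be a multiple $d_\square\cdot[0]$ of the origin. The two endomorphisms are regular exactly when the $d_\square$ increase weakly along rows and columns. The same description holds in families, so the fixed points are isolated and reduced. We record them by the chains of partitions
$$
\mu_\bullet=(\mu_0\subset\mu_1\subset\cdots),\qquad \mu_i=\{\square\in\lambda:\ d_\square\leq i\},
$$
so that $\mu_i=\lambda$ for large $i$. The degree is
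\begin{equation}\label{degree}
d=\sum_{\square\in\lambda}d_\square=\sum_{i\geq1}i\,(|\mu_i|-|\mu_{i-1}|).
\end{equation}
At such a fixed point $\sV|_\infty=V_\lambda$ and $\sV|_0=W:=\sum_\square\varphi_\square q^{-d_\square}$. Localization on $\PP^1$ gives
\begin{equation}\label{Ndef}
N:=T_{vir}-T_\lambda=\frac{E(W,W)-T_\lambda}{1-q^{-1}}.
\end{equation}
Since $(\det T_\lambda)^{-1/2}=\hbar^n$ and $\det V_\lambda/\det W=q^d$, virtual localization reads
\begin{equation}\label{bare}
\Vbare^{(\tau)}_n(z)\big|_\lambda=\hbar^{2n}\sum_{\mu_\bullet}(-z/q)^d\,q^{d/2}\,\Lam(uW)\prod_{\chi\in N}\frac1{\chi^{1/2}-\chi^{-1/2}}.
\end{equation}
The weight $1$ does not occur in $N$; see Proposition \ref{constant}.

\subsection{Capping Operators}

For $d>0$, let $R^d$ be the space of degree $d$ quasimaps from an unparametrized chain of rational curves, relative to both ends. Let $\ev,\ev':R^d\to X$ be the evaluations at the two ends, which are proper, and let $\psi$ be the cotangent line at the first end. The torus $\C^\times_q$ acts trivially on $R^d$, on $\psi$ and on the sheaf $\Ovir$ of $R^d$.

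\begin{thm}[Sections 7.1 and 7.4 of \cite{Ok17}]\label{capping}
We have $\Vcap^{(\tau)}_n=\Psi\,\Vbare^{(\tau)}_n$, where
$$
\Psi=1+\sum_{d>0}w^d\Psi_d,\qquad \Psi_d(\gamma)=c_d\ \ev'_*\left(R^d,\ \frac{\Ovir\otimes\ev^*\gamma}{1-q\psi}\right),
$$
and the scalars $c_d$ do not depend on $q$.
\end{thm}

This is the $\C^\times_q$-localization formula on $\QM^d_{rel}$. A fixed relative quasimap is a fixed quasimap from $\PP^1$ together with an arbitrary quasimap from the chain. The denominator comes from smoothing the node between them.

\subsection{Macdonald Polynomials}

We use plethystic notation, with $\x$ the alphabet of $\Fock$. To obtain $p_k[A]$ from an expression $A$, replace $\x$ by $p_k$ and raise each of the variables $t_1,t_2,u,w,y,m$ to the power $k$. For $f\in\Fock$, the substitution $p_k\mapsto p_k[A]$ defines $f[A]$. Put $\Sym(A)=\exp\sum_kp_k[A]/k$, so that $\Sym(-mA)=\Lam(mA)$ for a character $A$.

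Let $\langle\,,\rangle$ be the symmetric bilinear form on $\Fock$ with $\langle1,1\rangle=1$ for which $p_k$ is adjoint to $k(1-a^k)(1-b^k)\,\partial/\partial p_k$. By Taylor's formula,
\begin{equation}\label{adjoint}
\big\langle\Sym(\x A/M)f,\ g\big\rangle=\big\langle f,\ g[\x+A]\big\rangle.
\end{equation}
The star acts on $\Fock$ through the coefficients, so $H^*_\lambda$ is the modified Macdonald polynomial with parameters $a,b$. We quote two facts about these polynomials. The first is Macdonald's orthogonality and norm formula.

\begin{thm}[Chapter VI of \cite{Mac95}; in this form, Section 4 of \cite{CNO14}]
We have
\begin{equation}\label{orth}
\langle H^*_\lambda,H_\mu\rangle=\delta_{\lambda\mu}\,\Lam(T_\lambda).
\end{equation}
Equivalently, the Cauchy identity holds:
\begin{equation}\label{cauchy}
\sum_\lambda y^{|\lambda|}\,\frac{H_\lambda[\x]\,H^*_\lambda[A]}{\Lam(T_\lambda)}=\Sym(y\,\x A/M).
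\end{equation}
\end{thm}

The second is the identity of Garsia, Haiman and Tesler.

\begin{thm}[\cite{GHT99}; in this form, Theorem 2 of \cite{CNO14}]
Define a linear operator $\nabla$ by $\nabla H^*_\lambda=(-1)^{|\lambda|}\det(V_\lambda)H^*_\lambda$. Then
\begin{equation}\label{ght}
\nabla\Big(\Sym(-\x/M)\,H^*_\lambda[\x+1]\Big)=\Sym\big(\x\,(1/M-V_\lambda)\big).
\end{equation}
\end{thm}

\section{Results for $q\to0$ and $q\to\infty$}

\subsection{Limits of the Capping Operator}

The next statement is contained in Section 7 of \cite{Ok17}. We recall the reason for it.

\begin{prop}\label{psilimit}
For $d>0$, the matrix entries of $\Psi_d$ in the fixed point basis are rational functions of $q$ which are regular at $q=0$ and vanish at $q=\infty$.
\end{prop}

\begin{proof}
By $T$-localization, an entry is a finite sum of Euler characteristics of classes $\mathcal{G}/(1-q\psi)$ on proper $T$-fixed components of $R^d$, with $\mathcal{G}$ independent of $q$. On such a component, a power of $\psi$ is a character of $T$ times a unipotent class. Hence $f(\psi)=0$ for a polynomial $f$ which is independent of $q$ and has $f(0)\neq0$. Both claims follow from
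\[
\frac1{1-q\psi}=\frac{1}{q\,f(q^{-1})}\cdot\frac{f(q^{-1})-f(\psi)}{q^{-1}-\psi},
\]
where the last fraction is a polynomial in $q^{-1}$ and $\psi$ of degree $\deg f-1$.
\end{proof}

\subsection{Limits of the Bare Vertex}

Fix a chain $\mu_\bullet$, and let $N_0$ be the coefficient of $q^0$ in the Laurent polynomial $N$.

\begin{prop}\label{constant}
We have the following sum, with finitely many nonzero terms:
\begin{equation}\label{Nzero}
N_0=\sum_{i\geq0}\big(T_{\mu_i}-E_{\mu_i\mu_{i+1}}\big).
\end{equation}
In particular, the weight $1$ does not occur in $N$.
\end{prop}

\begin{proof}
Put $\mu_{-1}=\varnothing$ and expand (\ref{Ndef}) in powers of $q^{-1}$. We have
$$
W^*=\sum_{i\geq0}q^i\big(V^*_{\mu_i}-V^*_{\mu_{i-1}}\big),\qquad\frac W{1-q^{-1}}=\sum_{i\geq0}q^{-i}V_{\mu_i}.
$$
By (\ref{Edef}), the coefficient of $q^0$ in $E(W,W)/(1-q^{-1})$ is
$$
abV_{\mu_0}+\sum_{i\geq0}\big(V^*_{\mu_i}-V^*_{\mu_{i-1}}\big)(1-MV_{\mu_i})=T_{\mu_0}+\sum_{i\geq1}\big(T_{\mu_i}-E_{\mu_{i-1}\mu_i}\big).
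$$
Subtracting $T_\lambda$ gives (\ref{Nzero}). The last claim follows from Proposition \ref{trivial}.
\end{proof}

\begin{prop}\label{barelimit}
Each coefficient of $w$ in $\Vbare^{(\tau)}_n|_\lambda$ is regular at $q=0$ and at $q=\infty$, and
\begin{equation}\label{chains}
\lim_{q\to\infty}\Vbare^{(\tau)}_n\big|_\lambda=\hbar^{2n}\sum_{\mu_\bullet}w^d\,\Lam(uV_{\mu_0})\prod_{i\geq0}\frac{\Lam(E_{\mu_i\mu_{i+1}})}{\Lam(T_{\mu_i})}.
\end{equation}
\end{prop}

\begin{proof}
Let $N^-$ be the part of $N$ of degree $\leq0$ in $q$. From $E(A,A)=ab\,E(A,A)^*$ and (\ref{Ndef}) we get $N=-abq\,N^*$, and hence
$$N=N^--abq\,(N^-)^*.$$
At $a=b=1$, formula (\ref{Ndef}) becomes
$$
\sum_{\square}\frac{q^{d_\square}+q^{-d_\square}-2}{1-q^{-1}}=\sum_\square\sum_{j=1}^{d_\square}\big(q^j-q^{1-j}\big),
$$
so $N^-$ has rank $-d$. A weight $\chi$ of $N^-$ and its partner $abq/\chi$ contribute to (\ref{bare}) the factor
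$$
\frac{(abq/\chi)^{1/2}-(abq/\chi)^{-1/2}}{\chi^{1/2}-\chi^{-1/2}}=-\frac{q^{1/2}}{\hbar}\cdot\frac{1-\hbar^2\chi/q}{1-\chi}.
$$
Since $(-z/q)^dq^{d/2}(-q^{1/2}/\hbar)^{-d}=w^d$, we obtain
$$
\Vbare^{(\tau)}_n\big|_\lambda=\hbar^{2n}\sum_{\mu_\bullet}w^d\prod_{\square\in\lambda}\big(1-u\varphi_\square q^{-d_\square}\big)\prod_{\chi\in N^-}\frac{1-\hbar^2\chi/q}{1-\chi}.
$$
There are finitely many chains of each degree, so we may treat them one at a time.

Every $\chi\in N^-$ is a nontrivial weight of degree $\leq0$ in $q$. So at $q=0$ each fraction in the second product has a pole of order exactly one. As $N^-$ has rank $-d$, this product has a zero of order $d$. The first product has a pole of order $\sum d_\square=d$. Thus the term is regular at $q=0$.

As $q\to\infty$, the first product tends to $\Lam(uV_{\mu_0})$ and the second to $1/\Lam(N_0)$. Now (\ref{Nzero}) gives (\ref{chains}).
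\end{proof}

\subsection{The capped vertex as a limit}

\begin{prop}\label{rigid}
As series in $w$, we have $\displaystyle\Vcap^{(\tau)}_n=\lim_{q\to\infty}\Vbare^{(\tau)}_n$.
\end{prop}

\begin{proof}
Since $\ev_\infty$ is proper and $\C^\times_q$ acts trivially on $X$, each coefficient of $w$ in $\Vcap^{(\tau)}_n|_\lambda$ is a Laurent polynomial in $q$ (a priori in $q^{1/2}$, which makes no difference). By Theorem \ref{capping} and Propositions \ref{psilimit} and \ref{barelimit}, it is regular at $q=0$ and at $q=\infty$. It is therefore constant, and we may compute it at $q=\infty$, where $\Psi=1$.
\end{proof}

\section{Derivation of the formula}

It remains to sum (\ref{chains}). Both kinds of factors in it come from Macdonald polynomials.

\begin{prop}\label{branching}
For every partition $\lambda$,
\begin{equation}\label{branch}
H^*_\lambda[1-u]=\Lam(uV_\lambda),\qquad H^*_\lambda[\x+1-ab]=\sum_{\mu\subset\lambda}\frac{\Lam(E_{\mu\lambda})}{\Lam(T_\mu)}\,H^*_\mu[\x].
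\end{equation}
\end{prop}

\begin{proof}
On the completion of $\Fock$ by degree, consider the pairing $(f,g)=\langle f,\,g^*[m\x]\rangle$, with values in power series in $m$. The eigenvectors $H^*_\lambda$ of $\nabla$ are orthogonal for it by (\ref{orth}), and each eigenvalue $e$ satisfies $ee^*=1$. So $\nabla$ preserves the pairing.

Put $\Phi_\lambda=\Sym(-\x/M)H^*_\lambda[\x+1]$. We use (\ref{adjoint}) twice, together with $1/M^*=ab/M$:
\begin{align*}
(\Phi_\lambda,\Phi_\mu)&=\big\langle\Sym(-\x/M)H^*_\lambda[\x+1],\ \Sym(-m\x/M^*)H_\mu[m\x+1]\big\rangle\\
&=\Sym(m/M^*)\,\big\langle H^*_\lambda[\x+1-mab],\ H_\mu[m\x+1-m]\big\rangle.
\end{align*}
On the other hand, (\ref{ght}) and (\ref{adjoint}) give
$$
(\nabla\Phi_\lambda,\nabla\Phi_\mu)=\Sym\big(m(1-MV_\lambda)(1/M^*-V^*_\mu)\big)=\Sym(m/M^*)\,\Lam(mE_{\mu\lambda}).
$$
Comparing the two, we find
\begin{equation}\label{cno}
\big\langle H^*_\lambda[\x+1-mab],\ H_\mu[m\x+1-m]\big\rangle=\Lam(mE_{\mu\lambda}).
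\end{equation}
The left side is a polynomial in $m$, so $m$ may be specialized. For $\mu=\varnothing$ and $m=u/(ab)$ we get the first identity. For $m=1$ we get $\langle H^*_\lambda[\x+1-ab],H_\mu\rangle=\Lam(E_{\mu\lambda})$, which vanishes unless $\mu\subset\lambda$ by Proposition \ref{trivial}. In view of (\ref{orth}), this is the second identity.
\end{proof}

\begin{thm}\label{main}
For every partition $\lambda$ of $n$,
\begin{equation}\label{restriction}
\Vcap^{(\tau)}_n(z)\big|_\lambda=\hbar^{2n}H^*_\lambda[A],\qquad A=1-u+(1-\hbar^{-2})\frac w{1-w}.
\end{equation}
Consequently $F(z,y)=\Sym(y\,\x A/M)$, which is the function (\ref{formula}).
\end{thm}

\begin{proof}
Put $A_k=1-u+(1-ab)(w+\dots+w^k)$. Since $H^*_\lambda$ is homogeneous of degree $|\lambda|$, Proposition \ref{branching} gives
$$
H^*_\lambda[A_0]=\Lam(uV_\lambda),\qquad H^*_\lambda[A_k]=\sum_{\mu\subset\lambda}w^{k(|\lambda|-|\mu|)}\,\frac{\Lam(E_{\mu\lambda})}{\Lam(T_\mu)}\,H^*_\mu[A_{k-1}].
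$$
By induction on $k$ and (\ref{degree}), $\hbar^{2n}H^*_\lambda[A_k]$ is the part of the sum (\ref{chains}) taken over the chains with $\mu_k=\lambda$. These include all chains of degree at most $k$. Letting $k\to\infty$ and applying Proposition \ref{rigid}, we obtain (\ref{restriction}).

By localization on $X$, the identification (\ref{fock}) sends a class $\gamma$ to $\sum_\lambda\gamma|_\lambda\,H_\lambda/\Lam(T^*_\lambda)$. Since $\Lam(T^*_\lambda)=\hbar^{2n}\Lam(T_\lambda)$, the Cauchy identity (\ref{cauchy}) gives
$$
F(z,y)=\sum_\lambda y^{|\lambda|}\,\frac{H_\lambda[\x]\,H^*_\lambda[A]}{\Lam(T_\lambda)}=\Sym(y\,\x A/M).
$$
This is (\ref{formula}), because
\[
p_k[1/M]=\frac{\hbar^{2k}}{(1-t_1^{2k})(1-t_2^{2k})},\qquad p_k[A]=1-u^k+z^kq^{-k}\,\frac{\hbar^k-\hbar^{-k}}{1-(z\hbar/q)^k}.\qedhere
\]
\end{proof}

The coefficient of $y^n$ in (\ref{formula}) is a polynomial in $p_1[A],\dots,p_n[A]$, and these are rational in $w$. So we also recover the two corollaries of \cite{AS24}.

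\begin{cor}\label{rational}
For $0\leq k\leq n$, the capped vertex $\Vcap^{(\Lambda^k\cV)}_n(z)$ is the expansion of a rational function of $z$, and $\Vcap^{(\Lambda^k\cV)}_n(zq)$ is independent of $q$.
\end{cor}

\begin{rem}\label{dualrem}
Suppose that one starts instead from the bundle $\cV^*$, with fiber $\mathcal{O}_{\C^2}/\mathcal{J}$, and from the opposite polarization, which contains $\cV^*$. This inverts the ratio of determinants in (\ref{ovir}). Write $\widetilde{\mathrm{V}}_n$ for the resulting capped vertex. Since $\det\sV\otimes\Lambda^k\sV^*=\Lambda^{n-k}\sV$, the projection formula gives
$$
\widetilde{\mathrm{V}}^{(\Lambda^k\cV^*)}_n=\det\cV^*\otimes\Vcap^{(\Lambda^{n-k}\cV)}_n .
$$
With the standard symmetry $H^*_\lambda[-\x]=(-1)^n\det(V_\lambda)H_\lambda[\x]$, formula (\ref{restriction}) becomes
$$
\widetilde{\mathrm{V}}^{(\Lam(u\cV^*))}_n\Big|_\lambda=\hbar^{2n}H_\lambda\left[1-u\,\frac{1-\hbar^{-2}w}{1-w}\right].
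$$
Up to normalization and the names of the parameters, this is the form in which the result appears in \cite{AD24}, as the case of the quiver with one vertex. It is in this convention that the capped vertex with trivial descendent has no quantum corrections.
\end{rem}

\end{document}
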